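\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\re}{Re}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\zz}{z\bar z}
\numberwithin{equation}{section}

\title{The space of all solutions to Donaldson's\\ hyperk\"ahler reduction on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the moment map equations of Donaldson's hyperk\"ahler reduction on a compact Riemann surface, with no smallness assumption. We show that the set of all solutions is parametrised by a bounded open set of pairs formed by a holomorphic quadratic differential and a holomorphic $1$-form. We also prove existence and uniqueness under a condition whose constants do not depend on the surface, and which is optimal when the $1$-form vanishes. In contrast with the almost-Fuchsian case, the set of all parameters need not be star-shaped.
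\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact oriented surface of genus $g>1$ with an area form, and let $\mathscr J$ be its space of complex structures. The Gauss curvature is a moment map for the action of the Hamiltonian diffeomorphisms on $\mathscr J$. The resulting K\"ahler quotient $\m M$ parametrises marked Riemann surfaces with a line bundle of fixed degree. Donaldson \cite{Don} lifted this picture to a hyperk\"ahler reduction of a neighbourhood of the zero section in $T^*\mathscr J$.

Following Scarpa and Stoppa \cite{SS1,SS2}, we fix the complex structure and let the area form vary in its class. The moment map equations then become the \emph{HcscK system} for a K\"ahler form $\omega$ and a smooth quadratic differential $q$:
\begin{equation}\label{eq:HcscK}
\begin{dcases}
\norm{q}_\omega<1;\\
{\nabla^{1,0}_\omega}^*{\nabla^{1,0}_\omega}^*q=0;\\
2\,s(\omega)-2\,\widehat s+\Delta_\omega\log F+\mathrm{div}_\omega\frac{2\re\,\langle\bar\partial q,q\rangle^\sharp}{F}=0,
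\qquad F=1+\sqrt{1-\norm{q}_\omega^2}.
\end{dcases}
\end{equation}
The conventions are recalled in Section \ref{sec:equations}. The second equation, the complex moment map, says that the $(1,0)$-form $\beta={\nabla^{1,0}_\omega}^*q$ is holomorphic.

The case $\beta=0$, in which $q$ is holomorphic, is well understood. Here the system reduces to the Gauss equation for the almost-Fuchsian minimal surfaces of Uhlenbeck \cite{Uhl}, and it was studied in \cite{Don,Hod,Tra}. Each holomorphic $q$ gives at most one solution. The set of those which give one is star-shaped \cite{Tra}, and in fact convex, by a theorem of Bronstein and Smith \cite{BS}. A recent complexification of this locus can be found in \cite{EMRST}.

For $\beta\neq0$ the best result known to us is \cite[Theorem 1.1]{SS2} (see also \cite{Sca}). It produces a family of solutions indexed by holomorphic differentials $(\tau,\beta)$ with $\norm\tau_{\m C^{0,1/2}}<c_1$ and $\norm\beta_{\m C^{1,1/2}}<c_2$, where $c_1,c_2$ depend on Sobolev and elliptic constants of the surface. It does not describe the solutions outside this family.

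Let $\omega_0$ be the hyperbolic metric of curvature $-1$; after rescaling we may assume $\omega\in[\omega_0]$. We write $\nabla$ for $\nabla^{1,0}_{\omega_0}$ and $\norm{\cdot}_0$ for the supremum norm of $\omega_0$. Let $P$ be the $L^2(\omega_0)$-orthogonal projection onto $H^0(K^2_\Sigma)$, and set $V=H^0(K_\Sigma^2)\oplus H^0(K_\Sigma)$. Let $\m S$ be the set of all solutions of \eqref{eq:HcscK}, with the $\m C^\infty$ topology. A solution with $\omega=\omega_0+i\partial\bar\partial\varphi$ determines two holomorphic quadratic differentials,
\[
\sigma=q+\beta\otimes\partial\varphi-\nabla\beta\qquad\text{and}\qquad\tau=Pq.
\]
They coincide when $\beta=0$. The pair $(\tau,\beta)$ is the parameter used in \cite[\S3]{SS2}, while $(\sigma,\beta)$ is naturally a cotangent vector to $\m M$ (Remark \ref{rmk:Atiyah}). Our first result concerns all solutions.

\begin{theorem}\label{thm:all}
The map $(\omega,q)\mapsto(\sigma,\beta)$ is a homeomorphism from $\m S$ onto a bounded open neighbourhood $\m D$ of the origin in $V$. A pair $(\sigma,\beta)$ lies in $\m D$ if and only if the convex functional $E_{\sigma,\beta}$ defined in \eqref{eq:energy} attains its infimum. As $(\sigma,\beta)$ tends to a point of $\partial\m D$, the solution converges in $\m C^\infty$ to a pair $(\omega,q)$ with $\omega$ K\"ahler and $\max\norm q_\omega=1$.
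\end{theorem}

Thus uniqueness holds with no smallness condition, existence fails for large data, and a family of solutions can only degenerate by violating the inequality in \eqref{eq:HcscK}. In the language of \cite{SS2}, the whole hyperk\"ahler reduction injects into $T^*\m M$ and meets each fibre in a bounded open set.

Next we give an explicit range of existence. Let $\m D_0=\{\sigma\mid(\sigma,0)\in\m D\}$ be the almost-Fuchsian domain, and let $N(\tau)=\inf\{\theta>0\mid\tau\in\theta\m D_0\}$ be its gauge.

\begin{theorem}\label{thm:explicit}
If $(\tau,\beta)\in V$ satisfies
\begin{equation}\label{eq:range}
N(\tau)+60\,\norm\beta_0<1,
\end{equation}
then \eqref{eq:HcscK} has exactly one solution with $Pq=\tau$ and ${\nabla^{1,0}_\omega}^*q=\beta$. This solution depends continuously on $(\tau,\beta)$.
\end{theorem}

For $\beta=0$ the condition \eqref{eq:range} is also necessary, so the coefficient of $N(\tau)$ is optimal. The constant $60$ has not been optimised. The known inequality $N(\tau)\le\norm\tau_0$ (see \cite{BS}, or the end of Section \ref{sec:continuity}) gives the following.

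\begin{corollary}\label{cor:explicit}
The conclusion of Theorem \ref{thm:explicit} holds whenever $\norm\tau_0+60\norm\beta_0<1$. In particular, in \cite[Theorem 1.1]{SS2} one can use supremum norms in place of H\"older norms, and take $c_1=1/2$, $c_2=1/120$ for every surface of every genus $g>1$.
\end{corollary}

The results of \cite{Tra,BS} suggest that $\m D$ should be convex, or at least that every solution should be reachable along a ray from the origin. This is false.

\begin{theorem}\label{thm:star}
For all sufficiently large $g$, the domain $\m D$ of the curve $y^2=1-x^{2g+2}$ is not star-shaped with respect to the origin. In particular it is not convex.
\end{theorem}

We do not know whether this can happen in small genus, or whether $\m D$ is always connected.

Here is the plan of the proofs. In Section \ref{sec:equations} we observe that, for fixed $(\sigma,\beta)$, both $\omega$ and $q$ are affine functions of the K\"ahler potential. This makes the real moment map the gradient of a convex functional, and gives uniqueness and openness. The functional is an analogue of the \emph{HK-energy} of \cite{SS3}, whose convexity was established there for torus-invariant data on abelian and toric varieties. In Section \ref{sec:apriori} we bound $\beta$ a priori, by studying the level sets of its norm in a conformal metric attached to the solution, and we deduce Theorem \ref{thm:all}. In Section \ref{sec:continuity} we prove Theorem \ref{thm:explicit}, using almost-Fuchsian solutions as barriers and replacing Schauder theory by integral formulae on the disc. Section \ref{sec:star} contains the counterexample.

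\section{The moment map equations on a curve}\label{sec:equations}

In a holomorphic coordinate $z$ we write $\omega=iw\,dz\wedge d\bar z$ and $\omega_0=iw_0\,dz\wedge d\bar z$, and we denote a tensor and its coefficient by the same letter. The conventions of \cite{SS2} are
\begin{gather*}
s(\omega)=-\frac{(\log w)_{\zz}}{w},\qquad\Delta_\omega=-\frac2w\,\partial_z\partial_{\bar z},\qquad\mathrm{div}_\omega(X\partial_z)=\frac{(wX)_z}{w},\\
\norm q_\omega=\frac{|q|}{w},\qquad{\nabla^{1,0}_\omega}^*q=-\frac{q_{\bar z}}{w},\qquad\langle\bar\partial q,q\rangle^\sharp=\frac{q_{\bar z}\,\bar q}{w^3}\,\partial_z.
\end{gather*}
Our normalisation means that $(\log w_0)_{\zz}=w_0$ and $\widehat s=-1$. The pointwise hyperbolic norm of a covariant tensor $T$ with $k$ indices is $|T|_0=|T|\,w_0^{-k/2}$. Densities such as $w$ or $|\beta|^2$ are integrated against the Lebesgue measure of the coordinate, which we omit. We set $a=\int_\Sigma w_0$.

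\subsection{The complex moment map}

Write $w=w_0+\varphi_{\zz}$, and recall that $\nabla\beta=\beta_z-\beta\,(\log w_0)_z$.

\begin{lemma}\label{lem:complex}
A quadratic differential $q$ solves the second equation in \eqref{eq:HcscK} if and only if
\begin{equation}\label{eq:affine}
q=\sigma+\nabla\beta-\beta\,\varphi_z
\end{equation}
for some $(\sigma,\beta)\in V$. This pair is unique, and $\beta={\nabla^{1,0}_\omega}^*q$.
\end{lemma}

\begin{proof}
The equation says that $q_{\bar z}=-\beta w$ with $\beta$ holomorphic. For holomorphic $\beta$ we have $(\nabla\beta-\beta\varphi_z)_{\bar z}=-\beta w_0-\beta\varphi_{\zz}=-\beta w$, and the claim follows.
\end{proof}

\begin{remark}\label{rmk:Atiyah}
Let $L$ be a positive line bundle, with Atiyah extension $0\to\m O\to A\to T_\Sigma\to0$. A Hermitian metric on $L$ with curvature proportional to $\omega$ splits $A$ smoothly. In this splitting, suitably scaled, the holomorphic sections of $K_\Sigma\otimes A^*$ are the pairs $(q,\beta)$ with $\beta_{\bar z}=0$ and $q_{\bar z}=-\beta w$. Changing the metric by a potential $\varphi$ changes $q$ by $-\beta\varphi_z$. So $(\sigma,\beta)$ are linear coordinates on $H^0(K_\Sigma\otimes A^*)=H^1(A)^*$, the cotangent space to the deformations of $(\Sigma,L)$. This remark is not used in the proofs.
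\end{remark}

\subsection{Dual variables}

We use the conformal change introduced in \cite{Don} and applied to the coupled system in \cite[\S2.2]{SS2}. Set
\[
e^u=\frac{wF}{2},\qquad\mu=\frac{\bar q}{wF},\qquad f=u-\log w_0.
\]
Then $e^u$ is a conformal metric, $\mu$ is a Beltrami differential, $f$ is a function, and
\begin{equation}\label{eq:dual}
w=e^u(1+|\mu|^2),\qquad q=2e^u\bar\mu.
\end{equation}
These formulae give a homeomorphism between $\{|\mu|\le1\}$ and $\{w>0,\ |q|\le w\}$, which is a diffeomorphism between the interiors. Multiplying the last equation in \eqref{eq:HcscK} by $-w/2$, we see that the moment map equations become
\begin{align}
q_{\bar z}&=-\beta w,\label{eq:C}\\
u_{\zz}&=w-\re\partial_z(\beta\mu).\label{eq:R}
\end{align}
An \emph{extended solution} is a smooth solution $(u,\mu,\beta)$ of \eqref{eq:dual}--\eqref{eq:R} with $\beta$ holomorphic and $|\mu|\le1$. The elements of $\m S$ are the extended solutions with $|\mu|<1$ everywhere. Since \eqref{eq:R} implies $\int w=a$, every extended solution has a potential $\varphi$ and a parameter $(\sigma,\beta)$. In terms of $\varphi$, equation \eqref{eq:R} reads
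\begin{equation}\label{eq:Rphi}
f_{\zz}+\re\partial_z(\beta\mu)-\varphi_{\zz}=0.
\end{equation}

The change of variables \eqref{eq:dual} is a Legendre transform. Indeed the function $G(u,\mu)=e^u(1+|\mu|^2)$ has differential $dG=w\,du+\re(q\,d\mu)$, and its Hessian is the quadratic form
\[
e^u\left((1-|\mu|^2)\,\dot u^2+2\,|\dot\mu+\dot u\,\mu|^2\right).
\]
So $G$ is convex on $\{|\mu|\le1\}$, and any two points of this set satisfy
\begin{equation}\label{eq:monotone}
(u_1-u_2)(w_1-w_2)+\re\big((\mu_1-\mu_2)(q_1-q_2)\big)\ge0.
\end{equation}
The Legendre transform of $G$ is $H(w,q)=uw+\re(\mu q)-G=w(u+1-F)$. It is smooth and convex on $\{|q|<w\}$, with $dH=u\,dw+\re(\mu\,dq)$.

\subsection{The equation for a K\"ahler potential}

\begin{proposition}\label{prop:unique}
Two extended solutions with the same $(\sigma,\beta)$ coincide.
\end{proposition}

\begin{proof}
Let $\psi=\varphi_1-\varphi_2$. Then $w_1-w_2=\psi_{\zz}$, and $q_1-q_2=-\beta\psi_z$ by \eqref{eq:affine}. Subtract the two equations \eqref{eq:Rphi}, multiply by $\psi$ and integrate by parts. This gives
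\[
\int(u_1-u_2)(w_1-w_2)+\re\big((\mu_1-\mu_2)(q_1-q_2)\big)+|\psi_z|^2=0.
\]
By \eqref{eq:monotone} the function $\psi$ is constant. Hence $w_1=w_2$ and $q_1=q_2$.
\end{proof}

Now fix $(\sigma,\beta)\in V$, and regard $w=w_0+\varphi_{\zz}$ and the differential $q$ given by \eqref{eq:affine} as functions of $\varphi$. They are affine, so the (possibly empty) set of smooth potentials with $|q|<w$ is convex. On this set we define
\begin{equation}\label{eq:energy}
E_{\sigma,\beta}(\varphi)=\int_\Sigma w\left(\log\frac{wF}{2w_0}+1-F\right)+\frac12|\varphi_z|^2.
\end{equation}
For $q=0$ this is the K-energy, up to normalisation.

\begin{proposition}\label{prop:open}
The functional $E_{\sigma,\beta}$ is convex, and its minimisers are the potentials of the solutions of \eqref{eq:HcscK} with parameter $(\sigma,\beta)$. The set $\m D\subset V$ of parameters of solutions is open.
\end{proposition}

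\begin{proof}
The integrand is $H(w,q)-w\log w_0+\frac12|\varphi_z|^2$. Hence the second variation in a direction $\psi$ is at least $\int|\psi_z|^2$, and the first variation is
\[
\int f\psi_{\zz}-\re(\beta\mu\psi_z)+\re(\varphi_{\bar z}\psi_z)=\int\psi\left(f_{\zz}+\re\partial_z(\beta\mu)-\varphi_{\zz}\right).
\]
This proves the first statement.

Divide the left hand side of \eqref{eq:Rphi} by $w_0$. We get a smooth map of $(\varphi,\sigma,\beta)$, where $\varphi$ lies in an open subset of $\m C^{4,\alpha}/\mathbb R$, with values in the $\m C^{0,\alpha}$ functions of mean zero. Its derivative in $\varphi$ at a solution is the Hessian of $E_{\sigma,\beta}$, so it is formally self-adjoint and its kernel consists of the constants. At fixed $q$ we have $\partial w/\partial u=e^u(1-|\mu|^2)>0$. So the leading term of this derivative is a positive multiple of $\partial_z^2\partial_{\bar z}^2$, and it is elliptic. It is therefore an isomorphism. The implicit function theorem and elliptic regularity show that $\m D$ is open.
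\end{proof}

\section{A priori estimates}\label{sec:apriori}

\subsection{A bound on the holomorphic $1$-form}

\begin{proposition}\label{prop:beta}
There is a constant $C(\Sigma)$ such that $\norm\beta_0\le C(\Sigma)$ for every extended solution.
\end{proposition}

\begin{proof}
Suppose $\beta\ne0$. Consider the $(0,1)$-form $\gamma=\beta\mu$ and the function $\rho=\log|\beta|^2-u$, which tends to $-\infty$ at the zeros of $\beta$. Away from these zeros we have $\bar q/\bar\beta=2e^{-\rho}\gamma$, and \eqref{eq:dual}--\eqref{eq:R} become
\begin{equation}\label{eq:rho}
e^\rho w=|\beta|^2+|\gamma|^2,\qquad w=-2\,\partial_z(e^{-\rho}\gamma),\qquad w=\re\partial_z(\gamma-\rho_{\bar z}).
\end{equation}
Let $W(t)=\int_{\{\rho>t\}}w$. This function is nonincreasing, right-continuous and at most $a$. Given $\xi\in\m C^\infty_c(\mathbb R)$, the function $\int_{-\infty}^\rho\xi$ is smooth on $\Sigma$ and vanishes near the zeros of $\beta$. Multiply the last two equations in \eqref{eq:rho} by this function and integrate. We obtain
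\[
\int_{\mathbb R}\xi\,W\,dt=2\int_\Sigma\xi(\rho)\,e^{-\rho}\re(\gamma\rho_z)=\int_\Sigma\xi(\rho)\left(|\rho_z|^2-\re(\gamma\rho_z)\right).
\]
Together with the first equation in \eqref{eq:rho}, this determines the push-forwards of three measures under $\rho$:
\begin{equation}\label{eq:push}
\rho_*\re(\gamma\rho_z)=\tfrac12e^tW\,dt,\qquad\rho_*|\rho_z|^2=\left(1+\tfrac12e^t\right)W\,dt,\qquad\rho_*\left(|\beta|^2+|\gamma|^2\right)=-e^t\,dW.
\end{equation}
Since $|\mu|\le1$ we have $|\gamma|\le|\beta|$, and so
\[
4\re(\gamma\rho_z)\le|\beta|^2+|\gamma|^2+2|\rho_z|^2.
\]
Pushing this inequality forward gives $W'+W\le2e^{-t}W$ in the sense of distributions. Thus $\exp(t+2e^{-t})\,W(t)$ is nonincreasing, and $e^tW(t)\le e^2a$ for $t\ge0$. Setting $A_t=\{t<\rho\le t+1\}$, we deduce from \eqref{eq:rho} and \eqref{eq:push} that for all $t\ge0$
\begin{equation}\label{eq:slab}
\int_{A_t}|\beta|^2\le e^3a,\qquad\int_{A_t}|\rho_z|^2\le\tfrac32e^2a,\qquad\int_{\{\rho\le1\}}|\beta|^2\le e\,a.
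\end{equation}

Now assume that there are extended solutions with $\norm{\beta_n}_0\to\infty$. Along a subsequence, $\beta_n/\norm{\beta_n}_0$ converges to a nonzero holomorphic form. Hence $|\beta_n|_0\to\infty$ locally uniformly outside a finite set. Consequently, if the integrals of $|\beta_n|^2$ over a sequence of sets are bounded, then the $w_0$-measures of these sets tend to zero.

Let $t_n$ be a median of $\rho_n$ for the measure $w_0$. The last inequality in \eqref{eq:slab} shows that $t_n>1$ for large $n$. The first one then shows that the measure of $A_{t_n-1}$ tends to zero. Consider the Lipschitz function
\[
h_n=\min\{1,\max\{0,\rho_n-t_n+1\}\}.
\]
It equals $1$ on a set of measure at least $a/2$, and it vanishes on a set of measure at least $a/2-o(1)$. On the other hand
\[
\int_\Sigma|\partial h_n|_0\,w_0\le\Big(\int_{A_{t_n-1}}|\partial_z\rho_n|^2\Big)^{1/2}\Big(\int_{A_{t_n-1}}w_0\Big)^{1/2}\longrightarrow0.
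\]
This contradicts the $L^1$ Poincar\'e inequality on $(\Sigma,\omega_0)$.
\end{proof}

\subsection{$\m C^0$-estimates}

The estimates in this subsection are those of \cite[\S3.1.1]{SS2}. Write $\square f=f_{\zz}/w_0$ and $v=w/w_0=e^f(1+|\mu|^2)$. Equation \eqref{eq:C} is equivalent to $\mu_z=-u_z\mu-\frac12\bar\beta(1+|\mu|^2)$. Substituting this in \eqref{eq:R} gives
\begin{equation}\label{eq:f}
\square f=v-1+R,\qquad R=\tfrac12|\beta|_0^2\,(1+|\mu|^2)-w_0^{-1}\re\big(\mu\,(\nabla\beta-\beta f_z)\big).
\end{equation}
At a critical point of $f$ we have $|R|\le r:=\norm\beta_0^2+\norm{\nabla\beta}_0$. Evaluating \eqref{eq:f} at a maximum and at a minimum of $f$, we find that every extended solution satisfies
\begin{equation}\label{eq:C0}
\frac{1-r}{1+\max|\mu|^2}\le e^f\le1+r.
\end{equation}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
The set of extended solutions is compact in the $\m C^\infty$ topology.
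\end{proposition}

\begin{proof}
Proposition \ref{prop:beta} bounds $\beta$ together with all its derivatives. By \eqref{eq:C0}, $f$ is bounded above, so $w$, $q$ and $\beta\mu$ are uniformly bounded. The $L^p$ theory for the equation
\[
f_{\zz}=w-w_0-\re\partial_z(\beta\mu)
\]
bounds $f$ minus its mean in $W^{1,4}$, and so bounds the oscillation of $f$. Since $2\int e^fw_0\ge\int w=a$, we have $\max f\ge-\log2$. Thus $f$ is bounded in $W^{1,4}$, and so is $q$ by \eqref{eq:C}.

If $f$ and $q$ are bounded in $W^{k,4}$ for some $k\ge1$, then so are $\mu$ and $w$, by \eqref{eq:dual}. The same two equations then bound $f$ and $q$ in $W^{k+1,4}$. We conclude by induction, since the conditions defining an extended solution are closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Propositions \ref{prop:unique} and \ref{prop:compact}, the parameter $(\sigma,\beta)$ is a continuous injective map on the compact space of extended solutions. So it is a homeomorphism onto a compact subset of $V$. In particular $\m S$ is homeomorphic to $\m D$, and $\m D$ is bounded. It contains the origin, which is the parameter of $(\omega_0,0)$. Openness and the variational criterion are given by Proposition \ref{prop:open}.

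A point of $\partial\m D$ is the parameter of a unique extended solution, which is the limit of the solutions with nearby parameters. Since $\m D$ is open, this extended solution is not in $\m S$. So it has $\max|\mu|=1$, that is, $\max\norm q_\omega=1$.
\end{proof}

\section{A continuity method with absolute constants}\label{sec:continuity}

\subsection{Linear estimates}

The next lemma is based on the reproducing formula of Bers \cite{Bers}.

\begin{lemma}\label{lem:linear}
For any smooth quadratic differential $q$, smooth real function $f$ and holomorphic $1$-form $\beta$,
\begin{gather*}
\norm{Pq}_0\le3\norm q_0,\qquad\norm{q-Pq}_0\le3\norm{\bar\partial q}_0,\\
\norm{\partial f}_0\le\norm f_0+3\norm{\square f}_0,\qquad\norm{\nabla\beta}_0\le2\norm\beta_0.
\end{gather*}
The first inequality also holds for bounded measurable $q$.
\end{lemma}

\begin{proof}
Lift to the unit disc $\mathbb D$, where $w_0=2(1-|z|^2)^{-2}$. It is enough to prove each bound at $z=0$. If $h=o((1-|z|)^{-k})$ at the boundary, the Cauchy--Pompeiu formula for $(1-|z|^2)^kh$ gives
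\begin{equation}\label{eq:Pompeiu}
h(0)=\frac k\pi\int_{\mathbb D}(1-|z|^2)^{k-1}h-\frac1\pi\int_{\mathbb D}\frac{(1-|z|^2)^k}{z}\,h_{\bar z}.
\end{equation}

Take $k=3$ and $h=q$. On $\Sigma$ we have the Hodge decomposition $q=Pq+w_0\,\partial_z(\eta/w_0)$, for a smooth $(1,0)$-form $\eta$. The second summand contributes nothing to the first integral in \eqref{eq:Pompeiu}, because $\eta/w_0$ tends to zero at the boundary. Since $Pq$ is holomorphic, the first term of \eqref{eq:Pompeiu} therefore equals $(Pq)(0)$. Its modulus is at most $6\norm q_0$. The second term has modulus at most $4\sqrt2\,\norm{\bar\partial q}_0$, because $\int_{\mathbb D}|z|^{-1}=2\pi$. Dividing by $w_0(0)=2$ gives the first two inequalities. The measurable case follows by approximation in $L^2$.

Taking $k=2$ and $h=f_z$, and integrating by parts, we get
\[
f_z(0)=\frac2\pi\int_{\mathbb D}\bar zf-\frac2\pi\int_{\mathbb D}\frac{\square f}{z}.
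\]
Hence $|f_z(0)|\le\frac43\norm f_0+4\norm{\square f}_0$, and we divide by $\sqrt2$. Finally $\nabla\beta(0)=\beta_z(0)$, and Cauchy's estimate on $|z|=1/2$ gives $|\beta_z(0)|\le\frac{8\sqrt2}3\norm\beta_0\le4\norm\beta_0$.
\end{proof}

\subsection{Estimates for small $\beta$}

In this section and the next one we write $B=\norm\beta_0$.

\begin{lemma}\label{lem:small}
Every solution with $B\le1/60$ satisfies
\begin{gather*}
0.475\le e^f\le1.05,\qquad v\le2.1,\qquad\norm{\nabla\beta-\beta\,\partial f}_0\le6.5\,B,\\
|R|\le7B,\qquad\norm{q-Pq}_0\le7B.
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:linear} we have $r\le3B\le0.05$. So \eqref{eq:C0} gives the bounds on $e^f$ and $v$, and also $\norm f_0\le0.75$ and $|v-1|\le1.1$. Equation \eqref{eq:f} now yields $\norm{\square f}_0\le1.15+\norm{\partial f}_0/60$. Hence
\[
\norm{\partial f}_0\le0.75+3.45+\norm{\partial f}_0/20,
\]
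and so $\norm{\partial f}_0\le4.5$. The third and fourth bounds follow. The last one follows from Lemma \ref{lem:linear}, since $|\bar\partial q|_0=|\beta|_0\,v\le2.1\,B$.
\end{proof}

Let $\m U\subset V$ be the set defined by \eqref{eq:range}. By the definition of $N$,
\[
\m U=\bigcup_{0<\theta<1}\m U_\theta,\qquad\m U_\theta=\{(\tau,\beta)\mid\tau\in\theta\m D_0,\ 60B<1-\theta\}.
\]
Each $\m U_\theta$ is open, and $\m U$ is star-shaped with respect to the origin.

Fix $(\tau,\beta)\in\m U_\theta$ and write $\tau=\theta\tau_*$. Let $f_*,v_*$ be the functions attached to the solution with $q=\tau_*$ and vanishing $1$-form. By \eqref{eq:dual}, \eqref{eq:f} and \eqref{eq:C0} they satisfy
\[
\square f_*=v_*-1,\qquad|\tau_*|_0\le2e^{f_*},\qquad v_*\ge e^{f_*}\ge\tfrac12.
\]

\begin{lemma}\label{lem:barrier}
Every solution with $Pq=\tau$ and $1$-form $\beta$ satisfies
\begin{equation}\label{eq:barrier}
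|q|_0\le2(\theta+7B)\,e^{f_*},\qquad e^f\ge(1-28B)\,e^{f_*}.
\end{equation}
Consequently $e^f(1-|\mu|)\ge\varepsilon:=\frac12(1-\theta-35B)$, and $\varepsilon>12B$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:small} gives $|q|_0\le\theta|\tau_*|_0+7B$, which implies the first inequality.

For the second, note that $v=Y(e^f,|q|_0)$, where $Y(U,Q)=U+Q^2/(4U)$. This function is homogeneous of degree one. On $\{0\le Q\le2U\}$ it is nondecreasing in $U$ and satisfies $0\le\partial_QY\le1$. Let $\lambda=\min e^{f-f_*}$. We may assume $\lambda<1$, and we set $\lambda'=\max\{\lambda,\theta\}<1$. At a point where the minimum is attained we have $|q|_0\le2\lambda e^{f_*}$, and so
\[
v=Y(\lambda e^{f_*},|q|_0)\le Y(\lambda'e^{f_*},|q|_0)\le Y(\lambda'e^{f_*},\lambda'|\tau_*|_0)+7B=\lambda'v_*+7B.
\]
At the same point
\[
0\le\square(f-f_*)=v-v_*+R\le-\tfrac12(1-\lambda')+14B.
\]
Thus $1-\lambda'\le28B$. Since $1-\theta>60B$, this forces $\lambda'=\lambda$, and \eqref{eq:barrier} is proved. The last statement follows from $e^f|\mu|=|q|_0/2$, $e^{f_*}\ge1/2$ and $1-\theta>60B$.
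\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:inj}
For $(\tau,\beta)\in\m U$ there is at most one solution with $Pq=\tau$ and $1$-form $\beta$.
\end{lemma}

\begin{proof}
Given two solutions, set $\delta=\norm{f_1-f_2}_0$ and $\kappa=\norm{q_1-q_2}_0$. We regard
\[
v=e^f+\tfrac14e^{-f}|q|_0^2\qquad\text{and}\qquad\mu=\tfrac12e^{-f}\bar q/w_0
\]
as functions of $(f,q)$. The inequalities \eqref{eq:barrier} and $0.475\le e^f\le1.05$ hold on the whole segment joining $(f_1,q_1)$ to $(f_2,q_2)$. Along this segment we therefore have $|\mu|<1$ and
\[
\varepsilon\le\partial_fv=e^f(1-|\mu|^2)\le1.05,\qquad|\partial_f\mu|\le1.
\]
Moreover, the differentials of $v$ and $\mu$ with respect to $q$ have norm at most $1$ and $1.1$ respectively.

We have $P(q_1-q_2)=0$ and $\partial_{\bar z}(q_1-q_2)=-\beta(w_1-w_2)$. So Lemma \ref{lem:linear} gives $\kappa\le3B(1.05\,\delta+\kappa)$. It follows that
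\[
\kappa\le4B\delta,\qquad|\mu_1-\mu_2|\le\delta+1.1\,\kappa\le1.1\,\delta.
\]
Exchanging the two solutions if necessary, we can find a maximum point of $f_1-f_2$ with value $\delta$. There $\partial f_1=\partial f_2$, and by Lemma \ref{lem:small}
\[
|R_1-R_2|\le(B^2+6.5\,B)\,|\mu_1-\mu_2|\le8B\delta.
\]
So at this point
\[
0\ge\square(f_1-f_2)=v_1-v_2+R_1-R_2\ge\varepsilon\delta-\kappa-8B\delta\ge(\varepsilon-12B)\,\delta.
\]
Hence $\delta=0$, and then $\kappa=0$.
\end{proof}

\subsection{Openness and closedness}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\pi\colon\m S\to V$ be the continuous map $(\omega,q)\mapsto(Pq,\beta)$. By Theorem \ref{thm:all}, $\pi^{-1}(\m U)$ is homeomorphic to an open subset of $V$, and $\pi$ is injective on it by Lemma \ref{lem:inj}. By invariance of domain, $\pi$ maps it homeomorphically onto an open subset of $\m U$. This subset contains the origin.

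It is also closed in $\m U$. Indeed, take a sequence of solutions whose images converge to a point of some $\m U_\theta$. Lemmas \ref{lem:small} and \ref{lem:barrier} keep $\max|\mu|$ uniformly below $1$ along a tail of the sequence. By Proposition \ref{prop:compact}, a subsequence converges to an element of $\m S$. Since $\m U$ is connected, the image is all of $\m U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
If $(\tau,0)\in\partial\m D$, the corresponding extended solution has $q=\tau$, and $e^f\ge1/2$ by \eqref{eq:C0}. Thus $1=\max|\mu|\le\norm\tau_0$. So the ball $\{(\tau,0)\mid\norm\tau_0<1\}$ misses $\partial\m D$, and hence lies in $\m D$. This gives $N(\tau)\le\norm\tau_0$.
\end{proof}

Finally, since $\m D_0$ is open, $N<1$ on $\m D_0$. This shows that \eqref{eq:range} is necessary when $\beta=0$.

\section{A domain which is not star-shaped}\label{sec:star}

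We construct a linear functional of $\sigma/t$, where $\beta=t\beta_1$, whose value on a solution is governed by a term proportional to $t$. As $\sigma/t$ is constant along rays, this will prevent a ray from staying in $\m D$.

Let $\Sigma$ be the curve $y^2=1-x^{2g+2}$. In this section $C$ and $c$ denote positive absolute constants, which may change from line to line, and the constants in $O(\cdot)$ are absolute as well.

\subsection{A holomorphic $1$-form}

For $m\ge4$ consider the lacunary polynomial
\[
p(x)=1+\sum_{j=4}^m2^jx^{2^j},
\]
a truncation of a classical example from the theory of Bloch functions. It satisfies
\begin{equation}\label{eq:p}
|p-1|\le\tfrac12\ \text{ for }|x|\le\tfrac12,\qquad(1-|x|)\,|p|\le2\ \text{ on }\mathbb D,\qquad\int_{\mathbb D}|p-1|\ge c\,(m-3).
\end{equation}
The first bound is immediate. The second follows from $2^j|x|^{2^j}\le2\sum_{2^{j-1}<l\le2^j}|x|^l$. For the third, Cauchy's formula shows that the mean of $|p-1|$ on the circle $|x|=\varrho$ is at least $2^j\varrho^{2^j}$. So each annulus $1-2^{-j}\le|x|\le1-2^{-j-1}$, for $4\le j\le m$, contributes at least $c$.

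Set $k=(g+1)/3$, and assume that $g$ is so large that $k\ge p(1)$. Then $\deg p\le k-1\le g-1$, so
\[
\beta_1=p\,\frac{dx}{y}\qquad\text{and}\qquad\Theta=-\frac{p-1}{2x^2}\,\frac{dx^2}{y}
\]
are holomorphic on $\Sigma$. Since $|y|\le\sqrt2$ over $\mathbb D$, \eqref{eq:p} gives
\begin{equation}\label{eq:Lambda}
\Lambda:=\int_\Sigma|\Theta|\ge c\,(m-3).
\end{equation}

\begin{lemma}\label{lem:beta1}
We have $\norm{\beta_1}_0\le C$.
\end{lemma}

\begin{proof}
We use the argument of the Ahlfors--Schwarz lemma \cite{Ahl}: if two conformal metrics have curvature $-1$, then their ratio is at most $1$ at any interior maximum.

The hyperbolic metric of the genus two curve $y^2=1-X^6$ is invariant under $X\mapsto e^{2\pi i/3}X$. So its pullback under the possibly multivalued map $X=x^k$ is well defined on $\Sigma$. This pullback is continuous, vanishes at the points over $x=0,\infty$, and is elsewhere a smooth metric of curvature $-1$. It is therefore at most $w_0$. Since $dX/y$ is bounded on the genus two curve, we get
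\begin{equation}\label{eq:Schwarz}
k\,|x|^{k-1}\,|dx/y|_0\le C\quad\text{on }\Sigma.
\end{equation}
Where $|x|^k\ge1/2$ we have $|p(x)|\le2p(1)|x|^{k-1}\le2k|x|^{k-1}$, and so $|\beta_1|_0\le C$.

The set $\{|x|^k\le1/2\}$ consists of two discs, on which $x$ is a coordinate and $1/2\le|y|\le2$. On their boundaries, \eqref{eq:Schwarz} gives $w_0\ge ck^2$, while $1-|x|^2\ge c/k$. Hence $w_0\ge c\,(1-|x|^2)^{-2}$ there. Comparison with the Poincar\'e metric extends this inequality to the two discs. The second bound in \eqref{eq:p} then gives $|\beta_1|_0\le C$ on these discs too.
\end{proof}

\subsection{A constraint on the parameters}

Fix once and for all a smooth function $b(x)$ that vanishes near $x=0$ and equals $1$ for $|x|\ge1/2$. Define a smooth real function and a Beltrami differential on $\Sigma$ by
\[
\chi=\re(b/x),\qquad\nu=\bar\partial(b/x)/\beta_1,\qquad\text{so that}\qquad\chi_{\zz}=\re\partial_z(\beta_1\nu).
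\]
Both $\nu$ and $\chi_{\zz}$ are supported over $|x|\le1/2$. There $|p|$ and $|y|$ lie between $1/2$ and $2$, and $w_0\le C$ in the coordinate $x$, by the Schwarz lemma. We claim that
\begin{equation}\label{eq:L1}
\int|\nu|\,w_0+\int|\chi_{\zz}|+\int|\beta_1\chi_z-\Theta|\le C.
\end{equation}
Over $|x|\le1/2$ all three integrands are bounded. Over $|x|\ge1/2$ only the last one is nonzero, and it equals $(2|x|^2|y|)^{-1}$. The mean of $|y|^{-1}=|1-x^{2g+2}|^{-1/2}$ on the circle $|x|=\varrho$ is at most $C\min\{1,\varrho^{-g-1}\}$. This proves the claim.

By Lemma \ref{lem:beta1} there is an absolute constant $t_0\in(0,1]$ with $t_0\norm{\beta_1}_0\le1/60$.

\begin{lemma}\label{lem:constraint}
Every solution with parameter $(\sigma,t\beta_1)$, where $0<t\le t_0$, satisfies
\[
\left|\re\int\Big(\frac\sigma t+\nabla\beta_1\Big)\nu-t\re\int\mu\,\Theta\right|\le\frac Ct.
\]
\end{lemma}

\begin{proof}
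By \eqref{eq:affine} we have $\sigma/t+\nabla\beta_1=q/t+\beta_1\varphi_z$. Integration by parts and \eqref{eq:Rphi} give
\[
\re\int\beta_1\nu\,\varphi_z=-\int\chi\,\varphi_{\zz}=-\int f\,\chi_{\zz}+t\re\int\mu\,\beta_1\chi_z.
\]
By Lemma \ref{lem:small}, $|f|\le C$ and $|q|\le w\le Cw_0$. Since $|\mu|\le1$, the result follows from \eqref{eq:L1}.
\end{proof}

\subsection{Leaving the domain along a ray}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $\tau_1=P(w_0\,\Theta/|\Theta|)$. Lemma \ref{lem:linear} gives $\norm{\tau_1}_0\le3$. Since $\Theta$ is holomorphic and $P$ is self-adjoint,
\[
\int\Theta\,\bar\tau_1/w_0=\Lambda.
\]
For $\epsilon>0$ below an absolute constant we have $\epsilon^2\le t_0$, and Corollary \ref{cor:explicit} provides a solution with $Pq=\epsilon\tau_1$ and $\beta=\epsilon^2\beta_1$. By Lemma \ref{lem:small} it has $\norm{q-\epsilon\tau_1}_0=O(\epsilon^2)$ and $\mu=O(\epsilon)$. Then \eqref{eq:C0} gives $f=O(\epsilon^2)$. Hence
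\[
\mu=\frac{\epsilon\,\bar\tau_1}{2w_0}+O(\epsilon^2),\qquad\re\int\mu\,\Theta\ge\Big(\frac\epsilon2-C\epsilon^2\Big)\Lambda.
\]
We fix $\epsilon$, independently of $m$ and $g$, so that the last quantity is at least $\epsilon\Lambda/4$.

Let $(\sigma,\epsilon^2\beta_1)\in\m D$ be the parameter of this solution, and set $\ell=\re\int(\epsilon^{-2}\sigma+\nabla\beta_1)\,\nu$. Lemma \ref{lem:constraint} with $t=\epsilon^2$ gives
\[
\ell\ge\tfrac14\epsilon^3\Lambda-C\epsilon^{-2}.
\]
Suppose that $\frac\epsilon8\,(\sigma,\epsilon^2\beta_1)$ also lies in $\m D$, and apply Lemma \ref{lem:constraint} to the corresponding solution. Now $t=\epsilon^3/8$, while the first integral in the lemma is again $\ell$. Using only $|\mu|\le1$, we get
\[
\ell\le\tfrac18\epsilon^3\Lambda+C\epsilon^{-3}.
\]
The two inequalities imply $\Lambda\le C\epsilon^{-6}$. By \eqref{eq:Lambda} this fails once $m$ is a sufficiently large absolute constant. Fix such an $m$. Then for every $g\ge3p(1)-1$ the segment from the origin to the point $(\sigma,\epsilon^2\beta_1)\in\m D$ is not contained in $\m D$.
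\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors. An extension of Schwarz's lemma. \emph{Trans. Amer. Math. Soc.} 43 (1938), 359--364.

\bibitem{Bers} L. Bers. A non-standard integral equation with applications to quasiconformal mappings. \emph{Acta Math.} 116 (1966), 113--134.

\bibitem{BS} S. Bronstein and G.~A. Smith. On a convexity property of the space of almost fuchsian immersions. arXiv:2301.00715.

\bibitem{Don} S.~K. Donaldson. Moment maps in differential geometry. In \emph{Surveys in Differential Geometry}, Vol. VIII, 171--189. International Press, 2003.

\bibitem{EMRST} C. El Emam, F. Mazzoli, N. Rungi, A. Seppi and A. Tamburelli. Extending Donaldson's hyperK\"ahler structure via minimal surfaces into $\mathrm{PSL}(2,\mathbb C)$. arXiv:2610.22288.

\bibitem{Hod} T. Hodge. \emph{Hyperk\"ahler geometry and Teichm\"uller space}. PhD thesis, Imperial College London, 2005.

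\bibitem{Sca} C. Scarpa. \emph{The Hitchin-cscK system}. PhD thesis, SISSA. arXiv:2010.07728.

\bibitem{SS1} C. Scarpa and J. Stoppa. Scalar curvature and an infinite-dimensional hyperk\"ahler reduction. arXiv:1811.01694.

\bibitem{SS2} C. Scarpa and J. Stoppa. Solutions to Donaldson's hyperk\"ahler reduction on a curve. \emph{J. Geom. Anal.} 31 (2021), 2871--2889. Numbering refers to arXiv:1905.09571.

\bibitem{SS3} C. Scarpa and J. Stoppa. The HcscK equations in symplectic coordinates. arXiv:2006.06250.

\bibitem{Tra} S. Trautwein. The hyperk\"ahler metric on the almost-Fuchsian moduli space. arXiv:1809.00869.

\bibitem{Uhl} K. Uhlenbeck. Closed minimal surfaces in hyperbolic $3$-manifolds. In \emph{Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, 147--168. Princeton University Press, 1983.

\end{thebibliography}

\end{document}
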